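\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\va}{\varphi}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\title{The problems of Christoffel and Samuel\\ for closed embedded hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed embedded Euclidean hypersurface is determined among all
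immersions, up to homothety and translation, by its conformal structure and its
Gauss map. This fails for immersed hypersurfaces and for embeddings in codimension
two. The main step is a bilinear period relation. It implies that a Combescure
transform of a closed embedded hypersurface is determined by the trace of its
differential, a statement that contains both Alexandrov's soap bubble theorem and
Christoffel's uniqueness theorem for convex bodies.
\end{abstract}

\section{Introduction}

Can two closed surfaces in $\R^3$ correspond conformally, with parallel tangent
planes at corresponding points, without being homothetic? For pieces of surfaces
the answer goes back to Christoffel \cite{ch67} in 1867. If the correspondence
preserves orientation, the surfaces are minimal. If it reverses orientation, they
are isothermic, and each is the \emph{dual} of the other.

Samuel \cite{sa} raised the same question for submanifolds of any dimension and
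codimension. Surfaces were treated by him and later in \cite{ho}, \cite{pa} and
\cite{ve}, isometric pairs by Dajczer and Gromoll \cite{dg}, and hypersurfaces of
dimension $n\geq 3$ by Dajczer and Vergasta \cite{dv}. The general case is the
subject of the paper \cite{dt10} by Dajczer and Tojeiro, which is our starting
point. In the conformal case this work describes the local structure of the
exceptions. It does not tell which closed surfaces are exceptions.

A closed surface cannot be minimal, and the dual of an isothermic surface is
branched at the zeros of a holomorphic quadratic differential. Kamberov \cite{ka}
deduced that closed oriented surfaces of genus other than one are determined by
their conformal structure and Gauss map. Tori are not. The tori of Wente \cite{we}
have closed duals, and so do the isothermic tori from which Bobenko, Hoffmann and
Sageman-Furnas \cite{bhs} built compact Bonnet pairs. The latter even depend on a
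function of one variable. To our knowledge, it has not been decided whether an
embedded torus can be an exception. No local argument can decide it, because
embedded isothermic tori abound and their duals always exist on the universal cover.

We show that embeddedness removes all exceptions. \emph{A closed embedded
hypersurface of any dimension $n\geq2$ is determined, up to homothety and
translation, by its conformal structure and its Gauss map} (Theorem~\ref{main}).
Only one of the two immersions being compared has to be an embedding. In every
dimension, the statement becomes false if one allows a single sphere of double
points, or codimension two.

The heart of the matter is the case $n=2$, which we obtain from a rigidity theorem
valid in all dimensions. A map $g$ is a \emph{Combescure transform} of a
hypersurface $f$ if $g_*=f_*\circ\Phi$ for a self-adjoint tensor $\Phi$. We prove
that \emph{if $f$ is closed and embedded and $\tr\Phi$ is constant, then $\Phi$ is
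a constant multiple of the identity} (Theorem~\ref{comb}). No convexity or
curvature assumption is made. When $g$ is the unit normal of $f$, this is
Alexandrov's theorem \cite{al} on embedded hypersurfaces of constant mean
curvature. When $f$ is the unit sphere, it is Christoffel's earlier theorem
\cite{ch65} that an ovaloid is determined by the sum of its principal radii. When
$n=2$ and the trace vanishes, it says that the dual of a closed embedded isothermic
surface never closes up, whatever the genus.

The failure to close up is measured by an exact formula (Theorem~\ref{period}). It
equates a bilinear expression in the periods with a positive Coulomb energy, much
as Riemann's bilinear relations do for holomorphic one-forms. The bilinear form
depends on how the homology of the hypersurface is shared between the two
components of its complement.

For star-shaped hypersurfaces, Theorem~\ref{comb} follows from an integral formula
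of the kind used by Jellett \cite{je}. The proofs of Alexandrov's theorem by Reilly
\cite{re} and by Hijazi, Montiel and Zhang \cite{hmz} solve an auxiliary problem in
the enclosed domain. They use the sign of the mean curvature, about which we know
nothing here. We work on both sides at once, and write $\Phi$ as the jump across
the hypersurface of a harmonic field of symmetric trace-free matrices. We then
apply a Rellich identity to that field, a device familiar from the theory of layer
potentials \cite{vc}. The cohomological reading of the result has a precedent in
the work of Cantarella and Parsley on helicity \cite{cp}. For $n\geq3$,
Theorem~\ref{main} is what the local results of \cite{dv} lead one to expect, and
we give a short direct proof.

Section 2 collects the equations satisfied by maps with parallel tangent spaces,
and Section 3 gives the examples that delimit our results. The theorems are stated
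in Section 4, together with the lemmata they require. Section 5 proves the period
relation and its consequences, and Section 6 proves Theorem~\ref{main}.

\section{Parallel maps}

All manifolds and maps are $C^\infty$, manifolds are connected, and \emph{closed}
means compact without boundary. Let $f\colon M^n\to\R^{n+1}$ be an immersion with
unit normal $N$. We give $M$ the induced metric and define the shape operator $A$
by $N_*=-f_*A$.

We call a map $g\colon M\to\R^{n+1}$ \emph{parallel} to $f$ if $g_*=f_*\circ\Phi$
for some endomorphism field $\Phi$ of $TM$. For an immersion $g$, this says that
$f$ and $g$ have the same Gauss map into the Grassmannian of unoriented
hyperplanes. If $\Phi$ is self-adjoint, we call $g$ a \emph{Combescure transform}
of $f$, whether or not it is an immersion. The next fact is taken from \cite{dt03}
and \cite{dt10}.

\begin{proposition}\label{closed}
The $\R^{n+1}$-valued one-form $\omega=f_*\circ\Phi$ is closed if and only if
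\begin{equation}\label{cod}
(\n_X\Phi)Y=(\n_Y\Phi)X\ \text{ for all } X,Y,\qquad\text{and}\qquad A\Phi=\Phi^tA.
\end{equation}
\end{proposition}

\proof The tangent and normal components of $d\omega(X,Y)$ are
$(\n_X\Phi)Y-(\n_Y\Phi)X$ and $\<(\Phi^tA-A\Phi)X,Y\>$, respectively.\qed

Suppose now that $g$ is an immersion parallel to $f$ whose induced metric is
$e^{2\va}\<\,,\,\>$. Then $\Phi=e^\va T$ with $T$ orthogonal. Set
$$
\xi=\n\va,\qquad B=AT=T^tA,\qquad QX=\n_X\xi-\<X,\xi\>\xi+\tfrac12|\xi|^2X.
$$
The first of the following equations is due to Vergasta \cite{ve}; see also
\cite{dt10}.

\begin{lemma}\label{verg}
We have
\begin{equation}\label{dT}
(\n_XT)Y=\<Y,\xi\>TX-\<X,Y\>T\xi
\end{equation}
and
\begin{equation}\label{Q}
(n-2)Q+(\tr Q)I=(\tr A)A-(\tr B)B.
\end{equation}
\end{lemma}

\proof Let $\tilde\n$ be the Levi-Civita connection of the metric induced by $g$.
Differentiating $g_*Y=f_*\Phi Y$ and taking tangent components gives
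$\Phi\tilde\n_XY=\n_X\Phi Y$. Since the metrics are conformal,
$$
\tilde\n_XY=\n_XY+\<X,\xi\>Y+\<Y,\xi\>X-\<X,Y\>\xi ,
$$
and (\ref{dT}) follows.

Write $(X\wedge Y)Z=\<Y,Z\>X-\<X,Z\>Y$. The first relation between the connections
and the Gauss equation $R(X,Y)=AX\wedge AY$ give
$$
\tilde R(X,Y)=T^{-1}R(X,Y)T=BX\wedge BY.
$$
The second gives $\tilde R(X,Y)=R(X,Y)-QX\wedge Y-X\wedge QY$. Now take the Ricci
contraction and use $B^2=ATT^tA=A^2$.\qed

\section{Examples}

\subsection{Combescure transforms}

\begin{example}\label{exN}{\rm
The map $g=-N$ is a Combescure transform of $f$, with $\Phi=A$. Its trace is
constant exactly when $f$ has constant mean curvature.}
\end{example}

\begin{example}\label{exS}{\rm
If $f$ is the inclusion of the unit sphere $\Sf^n$, then every parallel map is a
Combescure transform, by (\ref{cod}). If $g$ is the inverse of the Gauss map of an
ovaloid, then $\tr\Phi$ is the sum of its principal radii of curvature.}
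\end{example}

\begin{example}\label{exI}{\rm
An oriented surface is \emph{isothermic} if it carries a self-adjoint trace-free
tensor $\Phi\not\equiv0$ satisfying (\ref{cod}). Equivalently, it carries a nonzero
holomorphic quadratic differential whose trajectories are curvature lines. A
primitive of $\omega=f_*\circ\Phi$ is a \emph{dual} surface. In general it is
defined only on the universal cover. If $f$ has constant mean curvature
$H=\frac12\tr A$ and is not totally umbilic, then $N+Hf$ is a single-valued dual.}
\end{example}

\subsection{Closed pairs with the same Gauss map}

The following construction is a special case of the warped products over curves in
Section 5.3.2 of \cite{dt10}.

\begin{example}\label{exR}{\rm
Let $r(t)=2+\sin2t$, and let $c(t)$ be either $\cos t\in\R$ or
$(\cos t,\sin t)\in\R^2$. For $t\in\R/2\pi\mathbb Z$ and $y\in\Sf^{n-1}\subset\R^n$
put
$$
f(t,y)=\big(c(t),\,r(t)y\big),\qquad
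g(t,y)=\Big(-\int_0^t\frac{c'}{r^2},\ \frac{y}{r(t)}\Big).
$$
The integrand changes sign under $t\mapsto t+\pi$, so $g$ is well defined on
$\Sf^1\times\Sf^{n-1}$. We have $g_*=f_*\circ r^{-2}T$, where $T$ is $-1$ on
$\p_t$ and the identity on $T\Sf^{n-1}$. Hence $f$ and $g$ are conformal immersions
with the same Gauss map, and they are not homothetic.

For the first choice of $c$, the map $f$ is a hypersurface whose only
self-intersection is one sphere of double points. For the second, $f$ and $g$ are
both embeddings into $\R^{n+2}$, since their first components trace convex plane
curves.}
\end{example}

\section{The main results}

From now on $f\colon M^n\to\R^{n+1}$, $n\geq2$, is an embedding of a closed
manifold.

\begin{theorem}\label{main}
Let $g\colon M^n\to\R^{n+1}$ be an immersion that has the same Gauss map as $f$
and induces a conformal metric. Then $g=cf+v$ for some $c\in\R\setminus\{0\}$ and
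$v\in\R^{n+1}$.
\end{theorem}

\begin{theorem}\label{comb}
Let $g$ be a Combescure transform of $f$, with $g_*=f_*\circ\Phi$. If $\tr\Phi$ is
constant, then $g=cf+v$ for some $c\in\R$ and $v\in\R^{n+1}$. In particular, a
Combescure transform of $f$ is determined up to translation by the function
$\tr\Phi$.
\end{theorem}

In Example~\ref{exN} the conclusion reads $-N=cf+v$, which makes $f(M)$ a round
sphere. This is Alexandrov's theorem. In Example~\ref{exS} the last assertion is
Christoffel's theorem \cite{ch65}. Self-adjointness of $\Phi$ is needed: if $f(M)$
contains an open piece of a hyperplane, any divergence-free tangent field supported
in that piece is a parallel map with $\tr\Phi=0$.

\subsection{The period relation}

We identify $M$ with $f(M)$ and write $x$ for the position vector. Let $\Omega_-$
and $\Omega_+$ be the closures of the bounded and the unbounded component of
$\R^{n+1}\setminus M$, and let $N$ point into $\Omega_+$. Denote by $H_\pm$ the
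image of $H^1(\Omega_\pm;\R)$ in $H^1(M;\R)$. The Mayer--Vietoris sequence of
$\R^{n+1}=\Omega_+\cup\Omega_-$ gives
$$
H^1(M;\R)=H_+\oplus H_- .
$$
Let $\iota$ be the involution of $H^1(M;\R)$ that equals $\pm1$ on $H_\pm$.

Let $\Phi$ be a self-adjoint trace-free tensor that satisfies (\ref{cod}). We
regard it as a field of symmetric $(n+1)\times(n+1)$ matrices along $M$ by setting
$\Phi N=0$. With $e_1,\dots,e_{n+1}$ the standard basis and $N_k=\<N,e_k\>$, define
one-forms and tangent vector fields on $M$ by
$$
\omega_k(X)=\<\Phi X,e_k\>,\qquad Z_k=N_k\,\Phi x-\<x,N\>\,\Phi e_k .
$$
The $\omega_k$ are the components of $\omega$, so they are closed. The $Z_k$ are
divergence free, by Lemma~\ref{Z} below. Hence, for a closed one-form $\theta$, the
number $\int_M\theta(Z_k)$ depends only on the class $[\theta]$. We denote it by
$([\theta],Z_k)$. Finally, we set
$$
\mathcal E(\Phi)=\frac1{|\Sf^n|}\int_M\int_M
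\frac{\<N_x,N_y\>\tr(\Phi_x\Phi_y)-\<\Phi_xN_y,\Phi_yN_x\>}{|x-y|^{n-1}}\,dA_x\,dA_y ,
$$
where the subscripts $x$ and $y$ indicate the point of evaluation.

\begin{theorem}\label{period}
Every self-adjoint trace-free tensor $\Phi$ on $M$ that satisfies (\ref{cod}) obeys
\begin{equation}\label{rel}
\sum_{k=1}^{n+1}\big(\iota[\omega_k],Z_k\big)=\mathcal E(\Phi).
\end{equation}
Moreover, $\mathcal E(\Phi)>0$ unless $\Phi\equiv0$.
\end{theorem}

For surfaces, (\ref{rel}) can be written in terms of ordinary periods. Orient $M$
by $N$, and choose a basis $\{a_s,b_s\}$ of $H_1(M;\R)$ such that the $a_s$ bound in
$\Omega_-$, the $b_s$ bound in $\Omega_+$, and $b_s\cdot a_t=\delta_{st}$. Such a
basis exists because the kernels of $H_1(M;\R)\to H_1(\Omega_\pm;\R)$ are
complementary and isotropic for the intersection form.

\begin{corollary}\label{surf}
Let $M^2\subset\R^3$ be a closed embedded isothermic surface, and let $\omega$ be
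as in Example~\ref{exI}. Then $\tau=f\times\omega$ is closed, and
$$
\sum_s\Big(\Big\<\int_{a_s}\omega,\int_{b_s}\tau\Big\>
+\Big\<\int_{b_s}\omega,\int_{a_s}\tau\Big\>\Big)=\mathcal E(\Phi)>0 .
$$
In particular, neither $\omega$ nor $\tau$ is exact.
\end{corollary}

\subsection{Basic lemmata}

Throughout this subsection, $\Phi$ is as in Theorem~\ref{period}.

\begin{lemma}\label{Z}
The vector fields $Z_k$ are divergence free on $M$.
\end{lemma}

\proof Write $e=e_k$, and let $\top$ denote tangent components. Then
\begin{gather*}
\n\<e,N\>=-Ae^\top,\qquad \n_Xe^\top=\<e,N\>AX,\\
\n\<x,N\>=-Ax^\top,\qquad \n_Xx^\top=X+\<x,N\>AX .
\end{gather*}
Since $\Phi$ is a self-adjoint Codazzi tensor, $\dv\Phi=\n\tr\Phi=0$. The two terms
of $\dv Z_k$ that contain $\tr(\Phi A)$ cancel, leaving
$$
\dv Z_k=\<e,N\>\tr\Phi-\<Ae^\top,\Phi x^\top\>+\<Ax^\top,\Phi e^\top\>.
$$
This vanishes because $\tr\Phi=0$ and $A\Phi=\Phi A$.\qed

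We use the following classical properties of single layer potentials; see Chapter 6
of \cite{mc}. The superscripts $\pm$ denote limits on $M$ taken from $\Omega_\pm$.

\begin{fact}\label{layer}{\rm
Let $\Gamma(x)=-|x|^{1-n}/((n-1)|\Sf^n|)$ be the fundamental solution of the
Laplacian of $\R^{n+1}$. For $h\in C^\infty(M)$, the function
$u(x)=\int_M\Gamma(x-y)h(y)\,dA_y$ is continuous on $\R^{n+1}$, harmonic off $M$,
and smooth up to the boundary on each of $\Omega_\pm$. It satisfies
$$
(\p_iu)^+-(\p_iu)^-=N_ih\quad\text{on } M,
$$
and $u=O(|x|^{1-n})$, $\n u=O(|x|^{-n})$ at infinity.}
\end{fact}

Let $u_{ijk}$ be the single layer potential of
$$
h_{ijk}=N_i\Phi_{jk}-N_j\Phi_{ik},
$$
and define a matrix field $S$ on $\R^{n+1}\setminus M$ by
$S_{jk}=\sum_i\p_iu_{ijk}$.

\begin{lemma}\label{S}
The field $S$ is smooth up to the boundary on each of $\Omega_\pm$, and is
$O(|x|^{-n})$ at infinity. Furthermore:
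\begin{itemize}
\item[(i)] $S^+-S^-=\Phi$ on $M$;
\item[(ii)] $S$ is symmetric and trace free;
\item[(iii)] $\p_lS_{jk}=\p_jS_{lk}$ and $\sum_j\p_jS_{jk}=0$ off $M$.
\end{itemize}
\end{lemma}

\proof Smoothness and decay come from Fact~\ref{layer}. So does $(i)$, because
$\Phi N=0$ gives $\sum_iN_ih_{ijk}=\Phi_{jk}$.

Since $\Phi$ is symmetric and trace free and $\Phi N=0$, the densities $h_{ijk}$
satisfy three linear identities. These pass to their potentials:
\begin{equation}\label{alg}
u_{ijk}=-u_{jik},\qquad u_{ijk}+u_{jki}+u_{kij}=0,\qquad \sum_ku_{ikk}=0 .
\end{equation}
We claim that, in addition,
\begin{equation}\label{bianchi}
\p_lu_{ijk}+\p_iu_{jlk}+\p_ju_{lik}=0 .
\end{equation}
Fix $k$. Since $\omega_k$ is closed, near any point of $M$ it is the restriction of
$dw$ for a smooth function $w$ on an open subset of $\R^{n+1}$. Let $\delta_M$ be
the area measure of $M$, and $\chi$ the characteristic function of $\Omega_+$. Then
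$\p_i\chi=N_i\delta_M$, and therefore
$$
h_{ijk}\,\delta_M=\p_i\chi\,\p_jw-\p_j\chi\,\p_iw=\p_i(\chi\p_jw)-\p_j(\chi\p_iw)
$$
near that point. Thus the compactly supported distributions $h_{ijk}\delta_M$
satisfy (\ref{bianchi}). Convolution with $\Gamma$ proves the claim.

The last identity in (\ref{alg}) gives $\tr S=0$. Setting $l=k$ in (\ref{bianchi}),
summing over $k$ and using (\ref{alg}), we get $\sum_k\p_ku_{ijk}=0$. Consequently
$$
S_{jk}-S_{kj}=\sum_i\p_i(u_{ijk}+u_{kij})=-\sum_i\p_iu_{jki}=0,
$$
which proves $(ii)$.

Applying $\p_i$ to (\ref{bianchi}) and summing over $i$ yields
$\p_lS_{jk}-\p_jS_{lk}=-\Delta u_{jlk}$, which vanishes off $M$. The second
equation in $(iii)$ follows from the skew-symmetry of $u_{ijk}$ in $i$ and $j$.\qed

\begin{lemma}\label{energy}
We have $\mathcal E(\Phi)=(n-1)\int_{\R^{n+1}}|S|^2$.
\end{lemma}

\proof By Lemma~\ref{S}-$(iii)$ and skew-symmetry, $\sum u_{ijk}\p_iS_{jk}=0$. Hence
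$|S|^2=\sum\p_i(u_{ijk}S_{jk})$ off $M$. Integrate over $\Omega_-$ and over
$\Omega_+$. The boundary term on a large sphere of radius $R$ is $O(R^{1-n})$, and
$u_{ijk}$ is continuous across $M$. By Lemma~\ref{S}-$(i)$, we obtain
$$
\int_{\R^{n+1}}|S|^2=-\int_M\sum_{i,j,k}N_i\Phi_{jk}\,u_{ijk}.
$$
It remains to insert the definition of $u_{ijk}$.\qed

\section{The proofs of Theorems \ref{comb} and \ref{period}}

\noindent{\it Proof of Theorem \ref{period}:} By Lemma~\ref{energy} we have
$\mathcal E(\Phi)\geq0$. Equality forces $S=0$, and then $\Phi=S^+-S^-=0$.

To prove (\ref{rel}), consider on $\R^{n+1}\setminus M$ the vector field
$$
Y=|S|^2x-2S^2x .
$$
By Lemma~\ref{S}-$(ii)$ and $(iii)$,
$$
\dv(S^2x)=|S|^2+\sum_{j,k,l} S_{jk}\,(\p_jS_{kl})\,x_l=|S|^2+\tfrac12\<x,\n|S|^2\>.
$$
Hence $\dv Y=(n-1)|S|^2$. Since $Y=O(|x|^{1-2n})$ and $n\geq2$, there is no
contribution from infinity when we apply the divergence theorem on $\Omega_\pm$.
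With Lemma~\ref{energy}, this gives
$$
\mathcal E(\Phi)=-\int_M\<Y^+-Y^-,N\>.
$$
Set $\bar S=S^++S^-$. From $S^+-S^-=\Phi$ we get
$$
Y^+-Y^-=\tr(\Phi\bar S)\,x-(\Phi\bar S+\bar S\Phi)x .
$$
Using $\Phi N=0$ and the symmetry of $\bar S$, we conclude that
\begin{equation}\label{rellich}
\mathcal E(\Phi)=\int_M\Big(\<\Phi x,\bar SN\>-\<x,N\>\tr(\Phi\bar S)\Big)
=\sum_k\int_M\<\bar Se_k,Z_k\>.
\end{equation}

By Lemma~\ref{S}-$(iii)$, the one-form $\sum_jS_{jk}dx_j$ is closed on each of
$\Omega_\pm$. Its two restrictions $\theta_k^\pm$ to $M$ therefore satisfy
$[\theta_k^\pm]\in H_\pm$. By Lemma~\ref{S}-$(i)$, we have
$\omega_k=\theta_k^+-\theta_k^-$. Thus
$$
\iota[\omega_k]=[\theta_k^++\theta_k^-].
$$
As $Z_k$ is tangent to $M$, the last integrand in (\ref{rellich}) is
$(\theta_k^++\theta_k^-)(Z_k)$. This proves (\ref{rel}).\qed

\noindent{\it Proof of Theorem \ref{comb}:} Let $c=\tr\Phi/n$. The tensor $\Phi-cI$
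is self-adjoint and trace free, and $f_*\circ(\Phi-cI)=d(g-cf)$ is exact. By
Proposition~\ref{closed}, Theorem~\ref{period} applies to this tensor, and the
left-hand side of (\ref{rel}) vanishes. Hence $\Phi=cI$, and $g-cf$ is constant. The
last assertion follows by applying this to the difference of two transforms.\qed

\noindent{\it Proof of Corollary \ref{surf}:} Let $JX=N\times X$. Lagrange's
identity gives $\<Z_k,X\>=\<e_k,x\times J\Phi X\>$. Since $J\Phi J=\Phi$, the
components of $\tau$ are $\tau_k(X)=\<Z_k,JX\>$. They are closed by Lemma~\ref{Z},
and $\tau_k\wedge\theta=\theta(Z_k)\,dA$ for every one-form $\theta$. For closed
$\theta$, Riemann's formula then gives
$$
([\theta],Z_k)=\sum_s\Big(\int_{b_s}\tau_k\int_{a_s}\theta
-\int_{a_s}\tau_k\int_{b_s}\theta\Big).
$$
Classes in $H_-$ vanish on the $a_s$, and classes in $H_+$ vanish on the $b_s$. So
$\iota$ preserves $a$-periods and changes the sign of $b$-periods. Substituting in
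(\ref{rel}) gives the result.\qed

\begin{remark}{\rm
If $\iota$ is omitted from (\ref{rel}), the left-hand side becomes
$-\int_M\<x,N\>|\Phi|^2$. This is the Jellett-type integral, which has a sign on
star-shaped hypersurfaces. When $\omega$ is exact, the argument above replaces
$\theta_k^+-\theta_k^-$ in that integral by $\theta_k^++\theta_k^-$. This form is
again exact, and the resulting integral has a sign on every embedded hypersurface.}
\end{remark}

\begin{remark}{\rm
For any map $g\colon M\to\R^{n+1}$ and an orthonormal frame $\{X_i\}$, set
$$
\dv_Mg=\sum_i\<f_*X_i,g_*X_i\>,\qquad
\curl_Mg=\sum_if_*X_i\wedge g_*X_i\in\Lambda^2\R^{n+1}.
$$
Then $\curl_Mg=0$ exactly when $g$ is a Combescure transform of $f$, and in that
case $\dv_Mg=\tr\Phi$. So Theorem~\ref{comb} says that the kernel of
$(\dv_M,\curl_M)$ consists of the constant maps. This operator has injective
symbol, and the standard elliptic estimate modulo the kernel gives the stable form
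$$
\int_M|g_*|^2\leq C(M)\int_M\big((\dv_Mg)^2+|\curl_Mg|^2\big).
$$}
\end{remark}

\section{The proof of Theorem \ref{main}}

Write $g_*=f_*\circ\Phi$ with $\Phi=e^\va T$, as in Section 2.

\subsection{The case $n=2$.}

The sign of $\det T$ is constant. If $\det T=-1$, then $T$ is a reflection at every
point, so $\Phi$ is self-adjoint and trace free. By Theorem~\ref{comb}, $g$ is
constant. This is impossible for an immersion.

If $\det T=1$, then $\Phi=aI+bJ$ for two functions $a$ and $b$. The first equation
in (\ref{cod}) is the Cauchy--Riemann system for $a+ib$, so $a$ and $b$ are
constant. The second equation gives $0=b(AJ+JA)=b(\tr A)J$. A closed surface in
$\R^3$ is not minimal, so $b=0$ and $g=af+v$.

\subsection{The case $n\geq3$.}

Since $M$ is compact, $A$ is definite on some connected open set $U\neq\emptyset$.
On $U$, the relation $AT=T^tA$ makes $T$ self-adjoint for the definite form
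$\<A\cdot,\cdot\>$. So $T$ has real eigenvalues there, and $TU$ is the orthogonal sum
of the bundles $L_\pm=\ker(T\mp I)$. For orthonormal sections $X,Y$ of $L_\pm$,
equation (\ref{dT}) gives
$$
\pm\<Y,\xi\>=\<(\n_XT)Y,X\>=\<(\pm I-T)\n_XY,X\>=0.
$$
Therefore, on $U$,
\begin{equation}\label{perp}
\xi\perp L_\pm\quad\text{whenever}\quad\operatorname{rank}L_\pm\geq2 .
\end{equation}
The next two lemmas complete the proof.

\begin{lemma}
If $\xi=0$ on $U$, then $g=cf+v$.
\end{lemma}

\proof By (\ref{dT}), the bundles $L_\pm$ are parallel on $U$. The sectional
curvature is positive there, so one of them is trivial. Thus $(T,\xi)=(\pm I,0)$ on
$U$.

Since $n\geq3$, equation (\ref{Q}) expresses $Q$ as a polynomial in $A$ and $T$ that
vanishes when $T=\pm I$. Together with (\ref{dT}) and the definition of $Q$, this
shows that along any curve the pair $(T,\xi)$ solves a system of ordinary
differential equations of which $(\pm I,0)$ is also a solution. By uniqueness,
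$(T,\xi)=(\pm I,0)$ on all of $M$. Hence $\Phi$ is a constant multiple of $I$.\qed

\begin{lemma}
The field $\xi$ vanishes on $U$.
\end{lemma}

\proof Suppose that $\xi(p)\neq0$ at some $p\in U$. Since $n\geq3$, (\ref{perp})
shows that one of $L_\pm$ has rank one and is spanned at $p$ by $\xi(p)$. After
replacing $g$ by $-g$ if necessary, $T(p)$ is the reflection across $\xi(p)^\perp$.

Let $K\subset M$ be the compact set on which $T$ is a reflection across a
hyperplane. On an open neighborhood $V$ of $K$, the number $-1$ is a simple
eigenvalue of $T$. Let $E$ be a local unit eigenvector field for it. From
$T^tAE=ATE=-AE$ we get $AE=\kappa E$ for a function $\kappa$, and so
$BE=-\kappa E$. By (\ref{Q}), $E$ is also an eigenvector of $Q$. Differentiating
$TE=-E$ and using (\ref{dT}) gives
\begin{equation}\label{dE}
(T+I)\n_XE=-\<E,\xi\>TX+\<X,E\>T\xi .
\end{equation}
Let $\gamma$ be a maximal unit speed curve in $V$ that is tangent to $\ker(T+I)$ and
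has $\gamma(0)=p$. Along $\gamma$ we take $E=\gamma'$.

\medskip
\noindent{\it Step 1: $\gamma$ is a complete geodesic contained in $K$, and $\xi$ is
tangent to it.} Let $\zeta=\xi-\<\xi,E\>E$. By (\ref{dE}), $\n_EE=C\zeta$, where
$C=(T+I)^{-1}T$ on $E^\perp$. By the definition of $Q$, the component of $\n_E\xi$
orthogonal to $E$ is $\<\xi,E\>\zeta$. Hence, along $\gamma$,
$$
\tfrac12\big(|\zeta|^2\big)'=\<\xi,E\>\,\<\zeta-C\zeta,\zeta\>.
$$
As $\zeta(p)=0$, Gronwall's inequality gives $\zeta=0$ along $\gamma$. Then
$\n_EE=0$, and $\n_ET=0$ by (\ref{dT}). So $\gamma$ stays in the compact set $K$,
and it is defined on all of $\R$.

\medskip
\noindent{\it Step 2: $\gamma$ traces a simple closed plane curve.} As vectors of
$\R^{n+1}$, the fields $E$ and $N$ satisfy
\begin{equation}\label{frenet}
E'=\kappa N,\qquad N'=-\kappa E
\end{equation}
along $\gamma$. Thus $\gamma$ lies in an affine two-plane $\Pi$, and $N$ is parallel
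to $\Pi$ on the closure of $\gamma(\R)$. In a neighborhood of this compact set, the
embedded hypersurface $M$ is transversal to $\Pi$, so $M\cap\Pi$ is a
one-dimensional submanifold there. Being complete, $\gamma$ covers a whole component
of this submanifold. That component is closed in the neighborhood, so it equals the
closure of $\gamma(\R)$. It is therefore an embedded circle, and it bounds a compact
region $D\subset\Pi$.

\medskip
\noindent{\it Step 3: along $\gamma$, the function $\rho=e^{-\va/2}$ is the
restriction of a nonconstant affine function on $\Pi$.} Let $(n-1)\mu$ be the trace
of $A$ on $E^\perp$. Along $\gamma$ we have $B=A$ on $E^\perp$, and hence
$$
\tr A=\kappa+(n-1)\mu,\qquad \tr B=-\kappa+(n-1)\mu .
$$
The trace of (\ref{Q}) gives $\tr Q=2\kappa\mu$. Applying (\ref{Q}) to $E$ then gives
$\<QE,E\>=2\kappa\mu$. On the other hand, by Step 1,
$$
\<QE,E\>=\va''-\tfrac12\va'^2=-2\rho''/\rho .
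$$
Therefore
\begin{equation}\label{r1}
\rho''=-\kappa\mu\rho .
\end{equation}
For $X\perp E$ at points of $\gamma$, equation (\ref{dE}) gives
$\n_XE=(\rho'/\rho)X$. If $X$ is also a unit vector, the Codazzi equation yields
$$
\<(\n_EA)X,X\>=\<(\kappa I-A)\n_XE,X\>=\frac{\rho'}{\rho}\big(\kappa-\<AX,X\>\big).
$$
Summing over a parallel orthonormal frame of $E^\perp$ along $\gamma$, we get
$\mu'=(\rho'/\rho)(\kappa-\mu)$, that is,
\begin{equation}\label{r2}
(\rho\mu)'=\kappa\rho' .
\end{equation}
By (\ref{frenet}), (\ref{r1}) and (\ref{r2}), the vector $w=\rho'E-\rho\mu N$ is
constant. It is parallel to $\Pi$ and satisfies $\rho'=\<w,\gamma'\>$. It is nonzero
because $\xi(p)\neq0$. This proves Step 3.

\medskip
We can now choose orthonormal affine coordinates $(z,r)$ on $\Pi$ such that
$\rho=|w|\,r$ along $\gamma$. Then $r>0$ on $\p D$, and hence on $D$. Moreover,
$$
(g\circ\gamma)'=e^\va TE=-\rho^{-2}\gamma' .
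$$
Since $g$ is single valued on $M$, the curve $g\circ\gamma$ closes up when $\gamma$
does. Taking the $z$-component and using Green's formula, we obtain
$$
0=\int_{\p D}\frac{dz}{r^2}=\pm2\int_D\frac{dz\,dr}{r^3}\neq0 .
$$
This contradiction proves the lemma, and with it Theorem~\ref{main}.\qed

\begin{remark}{\rm
For a torus of revolution whose profile bounds a region $D$, with
$\Phi=\pm r^{-2}$ on the two principal directions, the sum in Corollary~\ref{surf}
equals $4\pi\int_Dr^{-3}\,dz\,dr$. So the period relation extends the last step above
to surfaces without symmetry. Its proof uses both sides of $M$. We do not know
whether Theorem~\ref{comb} holds for hypersurfaces that merely bound an immersed
domain.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{al} A. D. Alexandrov, {\it A characteristic property of spheres},
Ann. Mat. Pura Appl. {\bf 58} (1962), 303--315.

\bibitem{bhs} A. I. Bobenko, T. Hoffmann and A. O. Sageman-Furnas,
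{\it Compact Bonnet pairs: isometric tori with the same curvatures},
Publ. Math. IH\'ES {\bf 142} (2025), 241--293.

\bibitem{cp} J. Cantarella and J. Parsley, {\it A new cohomological formula for
helicity in $\R^{2k+1}$ reveals the effect of a diffeomorphism on helicity},
J. Geom. Phys. {\bf 60} (2010), 1127--1155.

\bibitem{ch65} E. B. Christoffel, {\it Ueber die Bestimmung der Gestalt einer krummen
Oberfl\"ache durch lokale Messungen auf derselben}, J. Reine Angew. Math. {\bf 64}
(1865), 193--209.

\bibitem{ch67} E. B. Christoffel, {\it Ueber einige allgemeine Eigenschaften der
Minimumsfl\"achen}, J. Reine Angew. Math. {\bf 67} (1867), 218--228.

\bibitem{dg} M. Dajczer and D. Gromoll, {\it Real Kaehler submanifolds and uniqueness
of the Gauss map}, J. Differential Geom. {\bf 22} (1985), 13--28.

\bibitem{dt03} M. Dajczer and R. Tojeiro, {\it Commuting Codazzi tensors and the
Ribaucour transformation for submanifolds}, Results Math. {\bf 44} (2003), 258--278.

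\bibitem{dt10} M. Dajczer and R. Tojeiro, {\it A complete solution of Samuel's
problem}, arXiv:1004.0142.

\bibitem{dv} M. Dajczer and E. Vergasta, {\it Conformal hypersurfaces with the same
Gauss map}, Trans. Amer. Math. Soc. {\bf 347} (1995), 2437--2450.

\bibitem{hmz} O. Hijazi, S. Montiel and X. Zhang, {\it Dirac operator on embedded
hypersurfaces}, Math. Res. Lett. {\bf 8} (2001), 195--208.

\bibitem{ho} D. Hoffman and R. Osserman, {\it The Gauss map of surfaces in $\R^n$},
J. Differential Geom. {\bf 18} (1983), 733--754.

\bibitem{je} J. H. Jellett, {\it Sur la surface dont la courbure moyenne est
constante}, J. Math. Pures Appl. {\bf 18} (1853), 163--167.

\bibitem{ka} G. I. Kamberov, {\it Quadratic differentials, quaternionic forms, and
surfaces}, arXiv:dg-ga/9712011.

\bibitem{mc} W. McLean, Strongly Elliptic Systems and Boundary Integral Equations,
Cambridge University Press, 2000.

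\bibitem{pa} B. Palmer, {\it Isothermic surfaces and the Gauss map},
Proc. Amer. Math. Soc. {\bf 104} (1988), 876--884.

\bibitem{re} R. C. Reilly, {\it Applications of the Hessian operator in a Riemannian
manifold}, Indiana Univ. Math. J. {\bf 26} (1977), 459--472.

\bibitem{sa} P. Samuel, {\it On conformal correspondence of surfaces and manifolds},
Amer. J. Math. {\bf 69} (1947), 421--446.

\bibitem{vc} G. Verchota, {\it Layer potentials and regularity for the Dirichlet
problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. {\bf 59}
(1984), 572--611.

\bibitem{ve} E. Vergasta, {\it Conformal deformations preserving the Gauss map},
Pacific J. Math. {\bf 156} (1992), 359--369.

\bibitem{we} H. C. Wente, {\it Counterexample to a conjecture of H. Hopf},
Pacific J. Math. {\bf 121} (1986), 193--243.

\end{thebibliography}
\end{document}
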